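\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Complete small-time expansions at every point]{Complete small-time expansions at every point for jump-diffusion models with infinite jump activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Markov processes in $\R^d$ with a non-degenerate diffusion part, or a non-degenerate stable-like jump part, whose jump map is real-analytic or, more generally, subanalytic. The jump measure may be singular, and the chains of jumps joining two points may be critical. We prove that for \emph{every} pair $(x,y)$ the transition density $p_t(x,y)$ has a complete asymptotic expansion in powers of $t$ and $\log t$ as $t\to0$. The leading exponent is computed from the volumes of the chains of jumps that end near $y$. Examples show that fractional powers and arbitrarily high powers of the logarithm occur, and that the theorem is false for $C^\infty$ jump maps. The proof combines a truncated parametrix with the rectilinearization of subanalytic functions. As an application, we obtain expansions to all orders for option prices at every strike, and for the at-the-money implied volatility and skew, in local jump-diffusion and pure-jump models.
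\end{abstract}

\keywords{Local jump-diffusion models, option pricing, singular L\'evy measures, small-time asymptotic expansion, subanalytic functions, transition densities}

\maketitle

\section{Introduction}

Let $X_t(x)$ be a Markov process with jumps started at $x$, with transition density $p_t(x,y)$. Its behavior in small time is governed by the finite chains of jumps that lead from $x$ to $y$. A basic problem is to convert the geometry of these chains into asymptotics for $p_t(x,y)$.

L\'eandre \cite{Lea} treated the case where the jumps from $x$ have a smooth density $g(x,\cdot)$ and proved that
\[
p_t(x,y)=t\,g(x,y)+o(t)\qquad(y\ne x).
\]
Ishikawa \cite{Ish94} considered points that require several jumps. Picard \cite{Pic1,Pic2} and Ishikawa \cite{Ish01} studied classes of singular L\'evy measures, for which the density has order $t^\Gamma$ with $\Gamma$ not necessarily an integer. These results concern the first term or the order of magnitude.

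Further terms were obtained by Yu \cite{Yu} for finite jump activity, and in \cite{FH,FGH12} for L\'evy processes. Figueroa-L\'opez, Luo and Ouyang \cite{FLO}, whose paper is our starting point, reached the second order for one-dimensional local jump-diffusions with infinite activity; see \cite{FL} for state-dependent intensities. The infinite-activity results assume that $y\ne x$ and that the jumps have a smooth density. Only integer powers of $t$ then appear. Marchal \cite{Mar} showed that without smoothness one meets fractional powers and more general functions of $t$.

The point $y=x$, which in finance is the at-the-money strike, has been studied separately. For powers of a Laplacian, complete expansions on and off the diagonal are known (see \cite{Ang} and its references). For option prices with stable-like jumps, explicit expansions have been computed to low order \cite{FGH17,FO}. The most recent one we know is the five-term expansion of Hoffmeyer and Houdr\'e \cite{HH} for the CGMY L\'evy process.

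For state-dependent models, three kinds of points thus lack a general higher-order theory: the diagonal, the points reached through a singular jump measure, and the critical values of the maps that send a chain of jumps to its endpoint. We show that one statement covers all of them. Suppose that the generator has an elliptic principal part of order $\mu\in(0,2]$, Gaussian or stable. Suppose also that the jump map is subanalytic and that the jump intensity is built from powers and smooth functions. Then, for every $x$ and $y$,
\begin{equation}\label{main}
p_t(x,y)\sim\sum_{\kappa}t^{\kappa}P_\kappa(\log t)\qquad(t\to0),
\end{equation}
where the $P_\kappa$ are polynomials and the exponents increase to infinity (Theorem \ref{T:dens}). The same is true of the probability of any subanalytic set (Theorem \ref{T:dist}), and $x$ and $y$ may move with $t$. Under a comparability condition on the intensity, and with no drift if $\mu\le1$, the first exponent is
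\begin{equation}\label{mainexp}
\Gamma(x,y)=\inf_{n\ge0}\Big(n+\frac{\lambda_n-d}{\mu}\Big).
\end{equation}
Here $\rho^{\lambda_n}$ is the order of the mass of the chains of $n$ jumps with marks larger than $\rho$ that end within $\rho$ of $y$ (Theorem \ref{T:exp}). In particular, L\'eandre's formula extends to the accessible points in the form $p_t(x,y)\sim c\,t^\Gamma|\log t|^k$.

The method of \cite{FLO} lets a large jump smooth the law and then applies Dynkin's formula. This is not possible at a critical point, where the answer depends on the shape of the noise at scale $t^{1/\mu}$. We show instead that, up to $O(t^N)$, the density is a finite sum of finite-dimensional integrals of a special form, and we resolve the singularities of these integrals.

Both steps build on earlier ideas. The first uses Levi's parametrix, centered on the flow of the drift as in Knopova and Kulik \cite{KK}, and estimated in integral norms as in \cite{KRS,KKS}. We need a version that is explicit enough for the second step. Deriving power-logarithmic expansions from resolution of singularities goes back to Atiyah \cite{Ati} and Jeanquartier \cite{Jea}; see \cite{CCRS} for real powers of subanalytic functions and \cite{KR} for Brownian motion on subanalytic sets. We use the rectilinearization theorem of Cluckers and Miller \cite{CM}. Measuring chains of jumps at scale $t^{1/\mu}$, as in \eqref{mainexp}, is an idea of Picard.

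Our results have limits. They do not cover hypoelliptic principal parts. They require structure of the intensity near zero, which the off-diagonal results of \cite{FLO} do not. Finally, the exponents after the first, and the coefficients, are produced by a resolution and are not given in closed form.

Section \ref{S:setup} describes the model, and Section \ref{S:tools} states the two tools. Sections \ref{S:dist} and \ref{S:dens} contain the expansions of distributions and densities. Section \ref{S:opt} treats option prices. The longer proofs are in three appendices.

\section{Setup, assumptions and notation}\label{S:setup}

\subsection{Tame functions and expansions}
The word \emph{subanalytic} means globally subanalytic \cite{DM}. This class contains the semialgebraic sets and functions, and the restrictions of real-analytic functions to compact boxes. It is stable under Boolean operations, projection, composition, limits and differentiation.

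Fix a subfield $\K$ of $\R$. A \emph{monomial} is a product $f_1^{c_1}\cdots f_l^{c_l}$, with $f_i$ positive subanalytic functions and $c_i\in\K$. We regard $[0,\infty]$ as a compact manifold with boundary, with coordinate $s/(1+s)$. A function on a subanalytic set is \emph{tame} if, on each piece of a finite subanalytic partition, it is a finite sum of terms
\begin{equation}\label{tame}
g_0\,G(g_1,\dots,g_p),\qquad g_0,\dots,g_p\text{ monomials},\quad G\in C^\infty([0,\infty]^p).
\end{equation}
Tame functions are stable under sums, products, and substitution of subanalytic maps. They include the subanalytic functions, $e^{-f}$ for subanalytic $f\ge0$, and $G(f)$ for $f$ a bounded subanalytic map and $G$ smooth near the closure of its range. For instance, if $\alpha\in\K$, the CGMY densities $e^{-\lambda_\pm|\zeta|}|\zeta|^{-1-\alpha}$ are tame. So is $|\zeta|^{-m-\alpha}k(|\zeta|,\zeta/|\zeta|)$ for $k\in C_c^\infty([0,\infty)\times S^{m-1})$.

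A function of $x\in\R^d$ is \emph{smooth up to infinity} if it is the restriction of a smooth function of $\hat x=(x,1)/\sqrt{1+|x|^2}\in\R^{d+1}$. A constant plus a Schwartz function is an example.

A function $u(t)$ has a \emph{complete expansion} if there are a set $\mathcal S\subset\K$, with finitely many elements below any bound, and polynomials $P_\kappa$ such that
\[
u(t)=\sum_{\kappa\in\mathcal S,\ \kappa\le N}t^\kappa P_\kappa(\log t)+o(t^N)\qquad(t\to0)
\]
for every $N$. The terms are unique. Therefore $u$ has a complete expansion as soon as, for every $N$, it differs by $O(t^N)$ from a function that has one. The \emph{leading exponent} is the least $\kappa$ with $P_\kappa\neq0$, or $\infty$ if there is none.

\subsection{The model}
The marks of the jumps lie in a disjoint union $E$ of spaces $\R^{m_1},\dots,\R^{m_J}$, each with its norm and its Lebesgue measure. From $x$, the process jumps to $\varphi_\zeta(x)=x+\gamma(x,\zeta)$ at rate $h(x,\zeta)\dd\zeta$. The generator is
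\begin{equation}\label{gen}
Lf=\tfrac12\tr(\Sigma\nabla^2f)+b\cdot\nabla f+\int_E\big(f\circ\varphi_\zeta-f-\iota\one_{|\zeta|\le1}\gamma(\cdot,\zeta)\cdot\nabla f\big)h(\cdot,\zeta)\dd\zeta .
\end{equation}
Here $\iota=1$ if the order $\mu$ defined below exceeds $1$. If $\mu\le1$, then $\iota=0$ and the integral is a principal value at $\zeta=0$. Put $\bar h(\zeta)=\sup_xh(x,\zeta)$. We use the following conditions.

\begin{itemize}
\item[(C1)] The functions $b$, $\gamma$ and $h\ge0$ are continuous in $x$, and $b$ is bounded. Moreover $|\gamma(x,\zeta)|\le C|\zeta|$ for $|\zeta|\le1$, and $\int_{|\zeta|>1}\bar h<\infty$.

\item[(C2)] One of (D) and (S) holds.

(D) $\mu=2$, and $\Sigma\in C_b^\infty$ is symmetric and uniformly positive definite. We put $h_0=0$.

(S) $\mu\in(0,2)$ and $\Sigma=0$. The first few components of $E$, called principal, have total dimension $d$ and are identified with the factors of $\R^d=\bigoplus_j\R^{m_j}$. On them,
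\[
|\gamma(x,\zeta)-A(x)\zeta|\le C|\zeta|^2\quad(|\zeta|\le1),
\]
where $A(x)$ is a bounded Lipschitz $d\times d$ matrix with bounded inverse. We put $h_0(x,\zeta)=k_j(x,\zeta/|\zeta|)|\zeta|^{-m_j-\mu}$ on the principal components, with $k_j\in C_b^\infty$ and $\inf k_j>0$, and $h_0=0$ on the others. If $\mu=1$, the $k_j(x,\cdot)$ are even. If $\mu\le1$, then $b\in C_b^\infty$.

In both cases, $|h-h_0|(x,\zeta)\le h_1(\zeta)$ for $|\zeta|\le1$, where $\int_{|\zeta|\le1}|\zeta|^\beta h_1<\infty$ for some $\beta\in[0,\mu)$.

\item[(C3)] $\mu\in\K$, and one of (i) and (ii) holds.

(i) $\gamma$ is subanalytic, $h$ and $b$ are tame, and $\Sigma$ or the $k_j$ are smooth up to infinity in $x$. If $\mu\le1$, $b$ is subanalytic.

(ii) $\gamma$ is bounded, and the conditions in (i) on $\gamma$, $h$ and $b$ hold when $x$ is restricted to any ball.

\item[(C4)] $\int f(\varphi_\zeta(x))\dd x\le C\int f(x)\dd x$ for all $f\ge0$ and $\zeta\in E$.
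\end{itemize}

We denote by $X_t(x)$ a solution, started at $x$, of the martingale problem for $L$ on $C_b^2$. Existence under (C1)--(C2) is classical (cf.\ \cite{Str}), and uniqueness is part of Lemma \ref{L:series}. The conditions imply that
\begin{equation}\label{tails}
\int_{|\zeta|>\rho}\bar h\le C\rho^{-\mu},\qquad\int_{|\zeta|\le\rho}|\zeta|^2\bar h\le C\rho^{2-\mu}\qquad(\rho\le1).
\end{equation}

\begin{rem}
In case (D), nothing is assumed about the rank of $\zeta\mapsto\gamma(x,\zeta)$, and in case (S) the rank is restricted only near $\zeta=0$ on the principal components. The jump measure may be carried by curves or points. Condition (C4) holds if the $\varphi_\zeta$ are uniformly bi-Lipschitz, and it is used only for densities. Without it the density can be unbounded \cite{KRS}.
\end{rem}

\begin{rem}\label{R:ex}
Here are three classes of examples.

(a) Take the model of \cite{FLO}, with a compactly supported L\'evy density equal to $|\zeta|^{-1-\alpha}$, $\alpha<2$, times a function that is smooth on each closed half-line. There $|\partial_\zeta\gamma|$ is bounded below, so a fixed multiple of the jump size can serve as the mark. The new jump map is linear and the new intensity is tame on balls. Thus (D), (C3)(ii) and (C4) hold with coefficients that are only $C^\infty$.

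(b) Take $\mathrm dX=b(X)\dd t+A(X_-)\dd Z$, where $Z$ has independent symmetric $\mu$-stable coordinates with jumps truncated at a small level. If $A,A^{-1},b\in C_b^\infty$ are real-analytic, then (S), (C3)(ii) and (C4) hold.

(c) Take $d=1$, $\gamma=\zeta$ and $h=c(x)e^{-\lambda_\pm|\zeta|}|\zeta|^{-1-\alpha}$, $0<\alpha<2$, with or without a diffusion part. If the coefficients are smooth up to infinity and non-degenerate, then (C1)--(C4) hold. In the pure-jump case with $\alpha\le1$, $b$ must also be subanalytic.
\end{rem}

\section{Analytic tools}\label{S:tools}

\subsection{A truncated parametrix}
Freezing the principal part of $L$ at $y$ gives
\[
L^yf(x)=\tfrac12\tr(\Sigma(y)\nabla^2f(x))+\int_E\big(f(x+A(y)\zeta)-f(x)-\iota A(y)\zeta\cdot\nabla f(x)\big)h_0(y,\zeta)\dd\zeta .
\]
This is the generator of a strictly $\mu$-stable process, whose density we denote by $q_t(y;\cdot)$. If $\mu>1$, let $\theta_t(y)=y$. If $\mu\le1$, let $\theta_t(y)$ be the Taylor polynomial in $t$, of degree $\lceil1/\mu\rceil$, of the flow of $-b$ started at $y$. Fix $\chi\in C^\infty([0,\infty))$ with $\one_{[0,1]}\le\chi\le\one_{[0,2]}$, and a small rational $\delta>0$. Define
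\[
r=t^{1/\mu},\qquad R=r^{1-\delta},\qquad w=\theta_t(y)-x,
\]
\[
Z_t(x,y)=\chi(|w|/R)\,q_t(y;w),\qquad\Phi_t(x,y)=(L_x-\partial_t)Z_t(x,y).
\]
For a kernel $K$, put
\[
|K|_1=\sup_x\int|K(x,y)|\dd y,\qquad\|K\|_t=|K|_1+\sup_y\int|K(x,y)|\dd x+t^{d/\mu}\sup|K| .
\]

\begin{prop}\label{P:par}
Assume \textup{(C1)--(C2)}. For every sufficiently small $\delta$ there are $t_0$ and $C$ such that the following hold for $t\le t_0$.
\begin{enumerate}
\item[(a)] $\|Z_t\|_t\le C$ and $|\Phi_t|_1\le Ct^{\delta-1}$. Under \textup{(C4)}, $\|\Phi_t\|_t\le Ct^{\delta-1}$.
\item[(b)] $Z_tf\to f$ uniformly as $t\to0$, for $f$ bounded and uniformly continuous.
\item[(c)] $\Phi_t(x,y)$ is continuous in $y$ and equals $\Phi^c_t(x,y)+\int_E\Phi^j_t(x,y,\zeta)\dd\zeta$, where $\bar\Phi_t=|\Phi^c_t|+\int|\Phi^j_t|\dd\zeta$ satisfies $|\bar\Phi_t|_1+\sup\bar\Phi_t\le Ct^{-C}$.
\item[(d)] Under \textup{(C3)(i)}, $Z$, $\Phi^c$ and $\Phi^j$ are tame functions of all their variables. Under \textup{(C3)(ii)}, they are tame for $x,y$ in any ball and vanish for $|x-y|>C$.
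\end{enumerate}
\end{prop}

The proof is in Appendix \ref{A:par}. Writing composition of kernels as a product, set
\begin{equation}\label{terms}
p_t^{n,\eta}=\int_{s_0+\dots+s_n=t,\ \min s_i\ge\eta}Z_{s_0}\Phi_{s_1}\cdots\Phi_{s_n}\dd s_1\cdots\mathrm ds_n .
\end{equation}

\begin{lem}\label{L:series}
Under \textup{(C1)--(C2)}, the martingale problem is well posed, and for $t\le t_0$ the variable $X_t(x)$ has the density $p_t(x,\cdot)=\sum_{n\ge0}p_t^{n,0}(x,\cdot)$. For every $N$ there are integers $n_0$ and $M$ such that
\begin{equation}\label{approx}
\Big|p_t-\sum_{n\le n_0}p_t^{n,t^M}\Big|_1=O(t^N).
\end{equation}
Under \textup{(C4)}, \eqref{approx} also holds in the supremum norm, $p_t(x,y)$ is continuous in $y$, and $\sup|p_t-Z_t|\le Ct^{\delta-d/\mu}$.
\end{lem}

\begin{proof}
Let $f$ be bounded and uniformly continuous. Apply Dynkin's formula to $(s,z)\mapsto Z_{t-s}f(z)$ on $[0,t-\eta]$, and let $\eta\to0$. By Proposition \ref{P:par}(a),(b),
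\[
\E f(X_t)=Z_tf(x)+\int_0^t\E\,\Phi_{t-s}f(X_s)\dd s
\]
(this device is borrowed from \cite{BP}). The identity extends to bounded Borel $f$ and can be iterated. The $n$th term and the $n$th remainder have total variation at most
\[
\epsilon_n(t)=C^{n+1}\int_{s_1+\dots+s_n\le t}\prod_{i=1}^ns_i^{\delta-1}\dd s=C^{n+1}t^{n\delta}\frac{\Gamma(\delta)^n}{\Gamma(1+n\delta)} .
\]
So the series converges to the law of $X_t$. The argument applies to any initial law, which gives well-posedness and the strong Markov property \cite[Theorem 4.4.2]{EK}.

The region $\min s_i<\eta$ contributes at most $C_n\eta^\delta/t$ when $\eta<t/(n+1)$. To see this, eliminate the largest $s_l$, which is at least $t/(n+1)$, and integrate in the other variables. This proves \eqref{approx}.

Under (C4), bound the factor with the largest $s_l$ in the supremum norm. Integrate the factors on its left in their second variable, and those on its right in their first. This gives
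\begin{equation}\label{supb}
\sup|Z_{s_0}\Phi_{s_1}\cdots\Phi_{s_n}|\le C^{n+1}\Big(\frac{n+1}t\Big)^{d/\mu}\prod_{i=1}^ns_i^{\delta-1}.
\end{equation}
The previous bounds therefore hold in the supremum norm, with the extra factor $((n+1)/t)^{d/\mu}$. For $\eta>0$, each $p^{n,\eta}_t$ is continuous in $y$ by dominated convergence, and $p_t$ is a uniform limit of sums of such terms.
\end{proof}

\subsection{Integrals of tame functions}
The second tool is proved in Appendix \ref{A:int}.

\begin{prop}\label{P:int}
Let $F$ be tame on $(0,1)\times\R^n$, and suppose that $\int|F(t,u)|\dd u<\infty$ for every $t$. Then $t\mapsto\int F(t,u)\dd u$ has a complete expansion.
\end{prop}

The individual terms \eqref{tame} of $F$ need not be integrable. This matters because the jump integral in \eqref{gen} converges only through cancellation.

\section{Complete expansion for the distributions}\label{S:dist}

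By a \emph{curve} we mean a bounded subanalytic map $(0,1)\to\R^d$. Examples are constants and $x+t^qv$ with $q>0$ rational.

\begin{thm}\label{T:dist}
Assume \textup{(C1)--(C3)}. For every curve $x_t$ and every bounded tame function $f$ on $(0,1)\times\R^d$, the function $\E f(t,X_t(x_t))$ has a complete expansion. In particular, $\PP(X_t(x)\in B)$ has one for every $x$ and every subanalytic set $B$.
\end{thm}

\begin{proof}
By \eqref{approx}, it suffices to treat $\int p_t^{n,t^M}(x_t,y)f(t,y)\dd y$ for fixed $n$ and $M$. Substitute $\Phi=\Phi^c+\int\Phi^j\dd\zeta$ in \eqref{terms} and expand the product. The result is a finite sum of integrals over the times, the intermediate positions, the marks and $y$. They converge absolutely by Proposition \ref{P:par}(c), because $s_i\ge t^M$.

The domain of the times is semialgebraic. By Proposition \ref{P:par}(d), each integrand is a tame function of $t$ and the variables of integration. Under (C3)(ii) we use here that the integrand vanishes unless all positions lie in a fixed ball. Proposition \ref{P:int} concludes the proof.
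\end{proof}

\section{Expansion for the transition densities}\label{S:dens}

\subsection{The complete expansion}
Under (C4), $p_t(x,\cdot)$ denotes the continuous version of the density.

\begin{thm}\label{T:dens}
Assume \textup{(C1)--(C4)}. For all $x,y\in\R^d$, the function $t\mapsto p_t(x,y)$ has a complete expansion. More generally, so has $p_t(x_t,y_t)$ for any two curves. The exponents belong to $\K$. In particular they are rational if $\mu$ and the exponents in the data are rational.
\end{thm}

\begin{proof}
By \eqref{approx} in the supremum norm, it suffices to treat $p_t^{n,t^M}(x_t,y_t)$. As in the previous proof, this is a finite sum of integrals of tame functions. They converge absolutely: use the supremum bound on the last kernel and the norm $|\cdot|_1$ on the others. Apply Proposition \ref{P:int}.
\end{proof}

\subsection{The leading exponent}
For this subsection we add one condition.
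\begin{itemize}
\item[(C5)] $h(x,\zeta)\ge c_0\bar h(\zeta)$ with $c_0>0$, the maps $\varphi_\zeta$ are Lipschitz uniformly in $\zeta$, and either $\mu>1$ or $b=0$.
\end{itemize}
Fix $x$ and $y$. Let $y_n(\zeta)=\varphi_{\zeta_n}\circ\dots\circ\varphi_{\zeta_1}(x)$, with $y_0=x$, and
\[
V_n(\rho)=\int_{E^n}\one\big\{\min_i|\zeta_i|>\rho,\ |y_n(\zeta)-y|\le\rho\big\}\prod_{i=1}^nh(x,\zeta_i)\dd\zeta .
\]
By Proposition \ref{P:int}, $V_n$ has a complete expansion in $\rho$. Let $\lambda_n$ be its leading exponent. By \eqref{tails}, $\lambda_n\ge-n\mu$.

\begin{thm}\label{T:exp}
Assume \textup{(C1)--(C5)}. The leading exponent of $p_t(x,y)$ is the number $\Gamma=\Gamma(x,y)$ in \eqref{mainexp}. If $\Gamma=\infty$, then $p_t(x,y)=O(t^N)$ for all $N$. Otherwise there are $c>0$ and an integer $k\ge0$ such that
\[
p_t(x,y)=c\,t^\Gamma|\log t|^k(1+o(1)).
\]
\end{thm}

The proof is in Appendix \ref{A:exp}. The diffusion matrix and the drift do not enter $\Gamma$, except through $\mu$. Suppose that $y=y_n(\zeta)$ for non-zero marks near which $\gamma$ is Lipschitz in $\zeta$ and $h$ is bounded below. Then $V_n(\rho)$ is bounded below by a power of $\rho$, so $\Gamma<\infty$, however degenerate the chain is.

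\subsection{Sharpness}
Let $X$ be a standard Brownian motion in $\R$ plus an independent compound Poisson process of rate one. Let the jumps be $1+g(U)$, with $U$ uniform on $(0,1)^m$ and $g\ge0$ bounded. After a translation of the marks, this model satisfies (C1), (D), (C4) and (C5). Only the paths with exactly one jump contribute more than an exponentially small amount at the point $1$, so for all $N$
\[
p_t(0,1)=e^{-t}\sqrt{t/2\pi}\;\E\,e^{-g(U)^2/2t}+O(t^N).
\]

\begin{rem}
Take $g(u)=(u_1\cdots u_m)^k$. The product $U_1\cdots U_m$ has density $|\log s|^{m-1}/(m-1)!$, and hence
\[
p_t(0,1)\sim c\,t^{\frac12+\frac1{2k}}|\log t|^{m-1}.
\]
So fractional exponents and arbitrary powers of the logarithm occur with polynomial jump maps. A simple fold ($m=1$, $k=2$) gives $t^{3/4}$ in place of L\'eandre's order $t$.
\end{rem}

\begin{rem}
Take $m=1$ and $g(u)=e^{-1/u}$, which is $C^\infty$ on $[0,1]$. Then $\PP(g(U)^2<s)=2/|\log s|$ for small $s$, and
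\[
p_t(0,1)\sim\sqrt{2t/\pi}\,/\,|\log t| .
\]
This function has no complete expansion. Theorem \ref{T:dens} is therefore false if ``subanalytic'' is replaced by ``smooth'' in the assumption on $\gamma$.
\end{rem}

\section{Option price expansions to all orders}\label{S:opt}

Let $d=1$, and suppose that $S_t=e^{X_t(x)}$ is a martingale under $\PP$, the interest rate being zero. Let $\hat\sigma(t,k)$ be the Black--Scholes implied volatility at log-strike $k$.

\begin{cor}
Assume \textup{(C1)--(C3)}. For every curve $k_t$, the call price $\E(S_t-e^{k_t})_+$ and the digital price $\PP(S_t>e^{k_t})$ have complete expansions. So have the at-the-money implied volatility $\hat\sigma(t,x)$ and the skew $\partial_k\hat\sigma(t,x)$.
\end{cor}

\begin{proof}
The functions $\one_{y>k_t}$ and $(e^{k_t}-e^y)_+$ are bounded and tame. The first assertion follows from Theorem \ref{T:dist} and put--call parity, since $e^{k_t}$ has a Puiseux expansion.

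Let $\mathcal N$ be the normal distribution function, and put $v=\hat\sigma(t,x)\sqrt t/2$. The normalized at-the-money price equals $2\mathcal N(v)-1$. It tends to zero, so its expansion has only positive exponents. As $v$ is an analytic function of this price, $v$ has a complete expansion with positive exponents. Since $X_t$ has a density, we may differentiate the Black--Scholes identity in $k$. This gives
\[
\partial_k\hat\sigma(t,x)=\frac{\mathcal N(-v)-\PP(X_t>x)}{\sqrt t\,\mathcal N'(v)},
\]
and the right-hand side has a complete expansion.
\end{proof}

The corollary covers out-of-the-money, at-the-money and close-to-the-money strikes $k_t=x+ct^q$ together. It applies to the martingale models in Remark \ref{R:ex}(a),(c), with no change of measure.

\appendix

\section{Proof of Proposition \ref{P:par}}\label{A:par}

In case (D), put $A=I$ and regard $\R^d$ as a single block. In case (S), the blocks are the principal components. Let $d_j$ be the dimensions of the blocks, and write
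\[
\Lambda=R/r,\qquad\Delta=R+t,\qquad z=A(y)^{-1}w,\qquad\bar h_0=\sup_yh_0(y,\cdot),\qquad\langle z\rangle=1+|z| .
\]
Note that $\Lambda^{-\mu}=t^\delta$ and $R^{-\mu}=t^{\delta-1}$. If $\mu>1$, we increase $\beta$ so that $\beta\ge1$. The map $\theta_t-\mathrm{id}$ is $O(t)$ in $C^1_b$. If $\mu\le1$, then $\partial_t\theta_t=-b(\theta_t)+O(r)$.

\subsection{The frozen densities}
The blocks of the frozen process are independent, so
\begin{equation}\label{prod}
q_t(y;w)=|\det A(y)|^{-1}\prod_jr^{-d_j}Q_j(y;z_j/r).
\end{equation}
The Fourier transform of $Q_j(y;\cdot)$ is $e^{-\psi_j(y,\xi)}$, where $\psi_j$ is homogeneous of degree $\mu$ in $\xi$ and $\operatorname{Re}\psi_j\ge c|\xi|^\mu$. The function $\psi_j$ is smooth for $\xi\ne0$, with derivatives bounded uniformly in $y$ for $|\xi|=1$. In case (S) this is seen by writing $\psi_j$ as an integral over the sphere and rotating $\xi$ onto a fixed axis.

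\begin{lem}\label{L:Q}
For every $k$, $|\nabla_u^kQ_j(y;u)|+|\nabla_y\nabla_u^kQ_j(y;u)|\le C_k\langle u\rangle^{-d_j-\mu-k}$. Under \textup{(C3)}, $(\nabla_u^kQ_j)(y;u/r)$ is a tame function of $(t,y,u)$, with $y$ in a ball in case \textup{(ii)}.
\end{lem}

\begin{proof}
Drop the index $j$ from $Q$ and $\psi$. Let $H(s,y,u)$ be the inverse Fourier transform of $e^{-s\psi(y,\cdot)}$. We claim that $H$ is smooth for $0\le s\le2$ and $u\neq0$, with locally bounded derivatives, uniformly in $y$.

This is clear for the contribution of bounded $\xi$. For $|\xi|\ge1$, each derivative of $e^{-s\psi}$ in $(s,y)$ has $\xi$-derivatives of order $l$ bounded by $C|\xi|^{p-l}$, uniformly in $s$, with $p$ independent of $l$. Repeated integration by parts in $\xi$ proves the claim. Also $H(0,y,u)=0$ for $u\ne0$.

By scaling, for $\rho>0$ and $|e|=1$,
\[
\nabla^kQ(y;\rho e)=\chi(\rho)\nabla^kQ(y;\rho e)+(1-\chi(\rho))\,\rho^{-d_j-k}\,\nabla^kH(\rho^{-\mu},y,e).
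\]
The bounds follow, because $H$ and its derivatives in $(y,u)$ vanish at $s=0$.

For tameness, take $\rho=|u|t^{-1/\mu}$ and $e=u/|u|$, treating $\{u=0\}$ as a separate piece. Both $\rho$ and $\rho^{-\mu}$ are monomials. Under (C3)(i), the argument above also shows that $Q$ and $H$ depend smoothly on $\hat y$. Since $e$ and $\hat y$ (or $y$, in a ball) are bounded and subanalytic, each of the two terms has the form \eqref{tame}.
\end{proof}

Put
\[
F_0(z)=r^{-d}\prod_j\langle z_j/r\rangle^{-d_j-\mu},\qquad F_1=F_0\one_{|z|\ge cR},\qquad[F]=\|F\|_{L^1}+r^d\|F\|_\infty,
\]
with $c>0$ small. Then $[F_0]\le C$ and $[F_1]\le Ct^\delta$. Let $\partial_t^w$ denote the time derivative at fixed $w$, and let $Y=(1-\chi(|w|/R))q_t(y;w)$. By \eqref{prod} and Lemma \ref{L:Q}, for $k\le2$,
\begin{equation}\label{maj}
r^k|\nabla_x^kZ|+t|\partial_t^wZ|\le CF_0(z),\qquad r^k|\nabla_x^kY|+t|\partial_t^wY|\le CF_1(z).
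\end{equation}

\begin{lem}\label{L:tr}
If $|K(x,y)|\le F(z)\one_{|w|\le C_0R}$, where $F$ does not otherwise depend on $x$ or $y$, then $\|K\|_t\le C[F]$ for small $t$.
\end{lem}

\begin{proof}
Only the integral in $y$ needs an argument. On the set $\{y:|\theta_t(y)-x|\le C_0R\}$, the map $y\mapsto z=A(y)^{-1}(\theta_t(y)-x)$ satisfies $|z(y)-z(y')|\ge(c-CR)|y-y'|$. Its inverse is therefore Lipschitz, and we may change variables.
\end{proof}

In particular, $\|Z_t\|_t\le C$.

\subsection{The estimate of $\Phi$}
Separate the marks larger than $R$ by setting
\[
Bf=\int_{|\zeta|>R}(f\circ\varphi_\zeta-f)h(\cdot,\zeta)\dd\zeta,\qquad B^yf=\int_{|\zeta|>R}\big(f(\cdot+A(y)\zeta)-f\big)h_0(y,\zeta)\dd\zeta .
\]
Since $\partial_tZ=\partial_t^wZ-\partial_t\theta_t\cdot\nabla_xZ$, we have $\Phi=BZ+\Phi^1+\Phi^2$, where
\[
\Phi^1=(L-B)Z-(L^y-B^y)Z+\partial_t\theta_t\cdot\nabla_xZ,\qquad\Phi^2=(L^y-B^y-\partial_t^w)Z .
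\]
Both $\Phi^1$ and $\Phi^2$ vanish for $|w|>CR$. On their support, $|x-y|\le C\Delta$.

\emph{The term $BZ$.} By \eqref{tails}, $|BZ|_1+r^d\sup|BZ|\le CR^{-\mu}=Ct^{\delta-1}$. Under (C4), the integral in $x$ has the same bound. This is the only use of (C4) in this appendix.

\emph{The term $\Phi^1$.} Let $D_vf(x)=f(x+v)-f(x)-v\cdot\nabla f(x)$. Then
\begin{equation}\label{split}
\begin{aligned}
(L-B)f&=\tfrac12\tr(\Sigma(x)\nabla^2f)+\int_{|\zeta|\le R}D_{\gamma(x,\zeta)}f\;h(x,\zeta)\dd\zeta+b_R(x)\cdot\nabla f,\\
(L^y-B^y)f&=\tfrac12\tr(\Sigma(y)\nabla^2f)+\int_{|\zeta|\le R}D_{A(y)\zeta}f\;h_0(y,\zeta)\dd\zeta+b^y_R\cdot\nabla f,
\end{aligned}
\end{equation}
where
\begin{align*}
b_R(x)&=b(x)-\int_{R<|\zeta|\le1}\gamma h\dd\zeta,& b_R^y&=-\int_{|\zeta|>R}A(y)\zeta\,h_0(y,\zeta)\dd\zeta&&(\mu>1),\\
b_R(x)&=b(x)+\int_{|\zeta|\le R}\gamma h\dd\zeta,& b_R^y&=\int_{|\zeta|\le R}A(y)\zeta\,h_0(y,\zeta)\dd\zeta&&(\mu\le1).
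\end{align*}
The matrix terms differ by at most $C\Delta r^{-d-\mu}$. For the jump terms, use $|D_vZ-D_{v'}Z|\le Cr^{-d-2}(|v|+|v'|)|v-v'|$ and (C2). They differ by at most
\[
Cr^{-d-2}\int_{|\zeta|\le R}|\zeta|^2(h_1+\Delta\bar h_0)\dd\zeta\le Cr^{-d-2}(R^{2-\beta}+\Delta R^{2-\mu}).
\]
For the first-order terms, note that for $|\zeta|\le1$
\[
|\gamma(x,\zeta)h(x,\zeta)-A(y)\zeta\,h_0(y,\zeta)|\le C|\zeta|h_1+C|\zeta|^2\bar h_0+C\Delta|\zeta|\bar h_0 .
\]
The last term comes from $A(x)\zeta h_0(x,\zeta)-A(y)\zeta h_0(y,\zeta)$. When $\mu=1$, this function is odd and has principal value zero. When $\mu\le1$, we also have $|b(x)+\partial_t\theta_t(y)|\le CR$. Integrating in $\zeta$, we obtain in all cases
\[
|b_R(x)-b_R^y+\partial_t\theta_t(y)|\le C(R^{1-\beta}+\Delta R^{1-\mu}).
\]
Since $|\nabla Z|\le Cr^{-d-1}$, these estimates give $|\Phi^1|\le Ct^{-1}r^{-d}\Lambda^2(r^{\mu-\beta}+\Delta)$. By Lemma \ref{L:tr},
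\[
\|\Phi^1\|_t\le Ct^{-1}\Lambda^{d+2}(r^{\mu-\beta}+\Delta)\le Ct^{\delta-1},
\]
provided that $\delta(d+3+\mu)\le\min(\mu-\beta,1)$.

\emph{The term $\Phi^2$.} As $(L^y-\partial_t^w)q_t(y;w)=0$, we have
\[
\Phi^2=-(L^y-\partial_t^w)Y-B^yZ .
\]
Translating $x$ by $A(y)\zeta$ translates $z$ by $-\zeta$. Decompose $L^yY$ as in \eqref{split}, with $r$ in place of $R$, and note that $|b_r^y|\le Cr^{1-\mu}$. By \eqref{maj} and Taylor's formula, $|(L^y-\partial_t^w)Y|$ is at most a constant times
\[
t^{-1}F_1(z)+\int_{|\zeta|\le r}\frac{|\zeta|^2}{r^2}\int_0^1F_1(z-s\zeta)\dd s\,\bar h_0\dd\zeta+\int_{|\zeta|>r}F_1(z-\zeta)\bar h_0\dd\zeta .
\]
This is a function $F(z)$ with $[F]\le Ct^{-1}[F_1]\le Ct^{\delta-1}$. In the same way, $|B^yZ|\le C\int_{|\zeta|>R}(F_0(z-\zeta)+F_0(z))\bar h_0\dd\zeta$, and this majorant has $[\,\cdot\,]\le CR^{-\mu}$. Lemma \ref{L:tr} gives $\|\Phi^2\|_t\le Ct^{\delta-1}$. This proves (a).

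\subsection{Proof of (b), (c) and (d)}
The kernel $Z_t$ is supported in $|x-y|\le C\Delta$ and $|Z_t|_1\le C$. For (b) it thus suffices to show that $\int Z_t(x,y)\dd y\to1$ uniformly. By \eqref{prod} and Lemma \ref{L:Q}, $|q_t(y;w)-q_t(x;w)|\le Cr^{-d}\Lambda\Delta$ on the support. Replacing $q_t(y;w)$ by $q_t(x;w)$ therefore costs $O(\Lambda^{d+1}\Delta)=o(1)$. The change of variables $y\mapsto w$ has Jacobian $1+O(t)$, and $\int\chi(|w|/R)q_t(x;w)\dd w=1+O(t^\delta)$. This proves (b).

For (c), put $\Phi^c=\frac12\tr(\Sigma\nabla_x^2Z)+b\cdot\nabla_xZ-\partial_tZ$ and
\[
\Phi^j=\big(Z(\varphi_\zeta(x),y)-Z(x,y)\big)h(x,\zeta)-\one_{|\zeta|\le1}\,\ell(x,\zeta)\cdot\nabla_xZ(x,y).
\]
Here $\ell=\gamma h$ if $\mu>1$, $\ell=A(x)\zeta h_0(x,\zeta)$ if $\mu=1$, and $\ell=0$ if $\mu<1$. For $|\zeta|\le1$, Taylor's formula and (C2) bound $|\Phi^j|$ by $t^{-C}\one_{|x-y|\le C}$ times an integrable function of $\zeta$. For $|\zeta|>1$, use $\int_{|\zeta|>1}\bar h<\infty$ and the bound on $Z$. Continuity in $y$ follows by dominated convergence.

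For (d), note that $A(x)\zeta=\lim_{s\to0}\gamma(x,s\zeta)/s$ is subanalytic, and so are $\theta_t(y)$ and $\partial_t\theta_t(y)$. The cutoff is a smooth function of the monomial $|w|t^{-(1-\delta)/\mu}$ where $w\neq0$. By \eqref{prod} and Lemma \ref{L:Q}, $Z$ and its derivatives in $t$ and $x$ are tame. Substituting the subanalytic map $\varphi_\zeta(x)$ and multiplying by the coefficients preserves tameness. The statement on supports is clear when $\gamma$ is bounded. \qed

\section{Proof of Proposition \ref{P:int}}\label{A:int}

We use the following case of \cite[Theorem 1.5]{CM}, the case without parameters.

\medskip\noindent\textbf{Rectilinearization.} \emph{Let $f_1,\dots,f_l$ be positive subanalytic functions on a subanalytic set $D\subset\R^{n+1}$. There is a finite subanalytic partition of $D$ with the following property. Each piece of dimension $n+1$ is the image of an analytic diffeomorphism $\Theta$ defined on $\Omega\times(0,1)^k$, where $\Omega\subset\R^{n+1-k}$ is bounded and open. Each $f_i\circ\Theta$, and $|\det D\Theta|$, has the form $v^cU(\omega,v)$ with $c\in\mathbb Q^k$. Here $U$ is bounded above and below by positive constants, and $U(\omega,\cdot)$ is smooth on $[0,1]^k$ with derivatives bounded uniformly in $\omega$.}
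\medskip

We call such functions $U$ \emph{units}. Real powers of units are units.

\emph{Step 1: monomial form.} Restrict $F$ to a piece on which it is a sum of terms \eqref{tame}. Rectilinearize the coordinate $t$ together with all the subanalytic functions that occur in the monomials. A piece of dimension at most $n$ has null fibers for all but finitely many $t$, and we ignore it.

On any other piece, $\tau=t\circ\Theta=v^\rho U_0$ has no critical point, and $\rho\ge0$ because $\tau<1$. For every $t$, the contribution of the piece is the integral over $\{\tau=t\}$, against the Leray measure
\[
\frac1{\mathrm d\tau}\,\frac{\mathrm d\omega\dd v}{v_1\cdots v_k},
\]
of a finite sum $\Psi$ of terms
\begin{equation}\label{form1}
v^aG(\omega,v;v^{e_1},\dots,v^{e_p}),\qquad a,e_j\in\K^k .
\end{equation}
The function $G(\omega,\cdot)$ is smooth on $[0,1]^k\times[0,\infty]^p$, uniformly in $\omega$. The units have been absorbed in $G$, which is possible because multiplication $(0,\infty)\times[0,\infty]\to[0,\infty]$ is smooth. The sum $\Psi$ is absolutely integrable on each level set.

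\emph{Step 2: removing the unit from $\tau$.} Let $I=\{i:\rho_i>0\}$. Choose $\eta\in(0,1/3)$ such that $1+\rho_i^{-1}v_i\partial_i\log U_0\ge1/2$ whenever $i\in I$ and $v_i\le3\eta$. Write
\[
1=\sum_{i\in I}\chi(v_i/\eta)\prod_{j\in I,\,j<i}(1-\chi(v_j/\eta))+\prod_{j\in I}(1-\chi(v_j/\eta)).
\]
On the support of the last product, $\tau$ is bounded below, so it does not contribute for small $t$.

In the $i$th term, replace $v_i$ by $v_i'=c\,v_iU_0^{1/\rho_i}$, with $c$ so small that $v_i'<1$. On $\{v_i\le3\eta\}$ this is a diffeomorphism whose inverse has uniformly bounded derivatives. The ratio $v_i/v_i'$ and the Jacobian are smooth, bounded above and bounded below. The integrand vanishes for $v_i\ge2\eta$, so it extends smoothly by zero to $v_i'\in(0,1)$. It keeps the form \eqref{form1}, and now $\tau=c'v^\rho$ exactly.

\emph{Step 3: cones.} Put $v_i=e^{-\xi_i}$ and $T=\log(c'/t)$. Up to the factor $1/t$, we must expand the integral of $\Psi$ over $\{\rho\cdot\xi=T\}$ as $T\to\infty$.

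Cut the orthant by the hyperplanes $e_j\cdot\xi=0$, and triangulate the resulting cones using only their extreme rays. These rays are defined over $\K$. The walls meet each level set with $T>0$ in a null set. On each simplicial cone, every $e_j\cdot\xi$ has a constant sign. Replace $v^{e_j}$ by its reciprocal where it exceeds $1$; the map $s\mapsto1/s$ is a diffeomorphism of $[0,\infty]$. Treat the $v_i$ as further monomials.

In linear coordinates $\xi\in(0,\infty)^k$ adapted to the cone, $\Psi$ is then a finite sum of terms
\begin{equation}\label{form2}
e^{-a\cdot\xi}\,G(\omega;e^{-e_1\cdot\xi},\dots,e^{-e_p\cdot\xi}),\qquad a,e_j\in\K^k,\quad e_j\ge0,
\end{equation}
with $G(\omega,\cdot)$ smooth on $[0,1]^p$, uniformly in $\omega$. After rescaling the coordinates, each $\rho_i$ is $0$ or $1$, and not all are $0$.

\emph{Step 4: the variables with $\rho_i=0$.} Fix such an $i$. In a term with $a_i\le0$, apply Taylor's formula of order zero to $G$ at $0$ in the arguments $j$ with $e_{ji}>0$. This splits the term into $e^{-a_i\xi_i}$ times a function independent of $\xi_i$, plus terms \eqref{form2} with $a+e_j$ in place of $a$. After finitely many repetitions,
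\[
\Psi=\sum_{c\le0}e^{-c\xi_i}\Psi_c+\Psi',
\]
where the sum is finite, the $\Psi_c$ do not depend on $\xi_i$, and every term of $\Psi'$ has $a_i>0$. No coordinate of any $a$ has decreased.

By Tonelli's theorem, $\Psi$ is integrable in $\xi_i$ for almost all values of the other variables. So is $\Psi'$. Hence each $\Psi_c$ vanishes almost everywhere. By continuity in $\xi$, it vanishes identically for almost every $\omega$. We may therefore replace $\Psi$ by $\Psi'$.

Do this for each $i$ with $\rho_i=0$. Then integrate term by term in these variables and in $\omega$. The weights $e^{-a_i\xi_i}\dd\xi_i$ and $\mathrm d\omega$ have finite mass, so we obtain terms \eqref{form2} in the remaining variables, with no $\omega$.

\emph{Step 5: induction.} It remains to expand
\[
J_k[\Psi](T)=\int_{\xi\ge0,\ \xi_1+\dots+\xi_k=T}\Psi
\]
for a single term \eqref{form2} without $\omega$. Fix $M$. Let $\mathcal E$ be the space of continuous functions on $[0,\infty)$ that equal a finite combination of terms $T^le^{-cT}$, $c\in\K$, plus a remainder that is $O(e^{-M'T})$ for all $M'<M$.

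If $c\in\K$, $c<M$, and $J'+cJ=g\in\mathcal E$, then $J\in\mathcal E$. Indeed, $J(T)=e^{-cT}(J(0)+\int_0^Te^{cs}g(s)\dd s)$. The exponential polynomial in $g$ is integrated exactly, and for the remainder we write $\int_0^T=\int_0^\infty-\int_T^\infty$.

We show that $J_k[\Psi]\in\mathcal E$. Let $\epsilon\in(0,1]$ be a lower bound for the positive entries of the $e_j$. We argue by induction on $k$ and, for fixed $k$, on $\sum_i\lceil(M-a_i)_+/\epsilon\rceil$. If all $a_i\ge M$, then $|J_k[\Psi]|\le CT^{k-1}e^{-MT}$. Otherwise choose $i$ with $a_i<M$. Eliminating $\xi_i$ and differentiating in $T$ gives, with $J_0=0$,
\[
\Big(\frac{\mathrm d}{\mathrm dT}+a_i\Big)J_k[\Psi]=J_k[(\partial_i+a_i)\Psi]+J_{k-1}[\Psi|_{\xi_i=0}].
\]
Moreover $(\partial_i+a_i)\Psi=-\sum_je_{ji}\,e^{-(a+e_j)\cdot\xi}\,\partial_jG$. In each non-zero term, $a_i$ has increased by at least $\epsilon$ and no coordinate of $a$ has decreased. The right-hand side is thus in $\mathcal E$ by induction, and so is $J_k[\Psi]$. Since $M$ is arbitrary and $T=\log(c'/t)$, the proof is complete. \qed

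\section{Proof of Theorem \ref{T:exp}}\label{A:exp}

Under (C5), $\theta_t(y)=y$, and replacing $h(x,\cdot)$ by $\bar h$ changes $V_n$ by a bounded factor. Let $\kappa$ be the leading exponent of $p_t(x,y)$, and put $\nu=\inf_n(n+\lambda_n/\mu)\in[0,\infty]$. We must prove that $\kappa+d/\mu=\nu$. The other assertions then follow from Theorem \ref{T:dens} and $p_t\ge0$.

\subsection{Lower bound for the density}
The process can be realized with a Poisson random measure of Lebesgue intensity in $(s,\zeta,u)\in\R_+\times E\times\R_+$, in such a way that it jumps by $\gamma(X_{s-},\zeta)$ at each atom with $u\le h(X_{s-},\zeta)$; see \cite{Kur}.

Let $f$ be a bump function at scale $r$. By \eqref{tails}, by \eqref{split} with $r$ in place of $R$, and by (C5), $|Lf|\le C/t$. Hence, from any starting point $z$, the exit time $S$ of the ball $B(z,r)$ satisfies $\PP(S\le\epsilon t)\le C\epsilon$.

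Let $\tau$ be the time of the first atom with $|\zeta|>r$ and $u\le c_0\bar h(\zeta)$, and let $\zeta^*$ be its mark. By \eqref{tails}, $\PP(\tau\le\epsilon t)\le C\epsilon$. Fix $\epsilon$ so that both probabilities are at most $1/4$. By the compensation formula, for $g\ge0$,
\[
\E\big[g(\zeta^*);\ \tau\le S\wedge\epsilon t\big]=c_0\int_0^{\epsilon t}\PP(\tau\wedge S\ge s)\dd s\int_{|\zeta|>r}g\bar h\ \ge\ ct\int_{|\zeta|>r}g\bar h .
\]
On this event $|X_\tau-\varphi_{\zeta^*}(z)|\le Cr$. With conditional probability at least $3/4$, the process then stays within $r$ of $X_\tau$ until time $\epsilon t$.

Repeat the argument on $n$ consecutive intervals of length $\epsilon t$. On the resulting event, the $n$ marks have density at least $(ct)^n\prod_i\bar h(\zeta_i)\one_{|\zeta_i|>r}$. By the Lipschitz condition, $X_{n\epsilon t}$ lies within $C_nr$ of the endpoint of their chain. Therefore, after enlarging $C_n$,
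\[
\PP(|X_{n\epsilon t}-y|\le C_nr)\ge c_nt^nV_n(r).
\]

Each $Q_j(y;\cdot)$ is strictly positive. This is clear in case (D). In case (S), the L\'evy density is positive, so the density at time $1/2$ is positive on a dense open set, and its convolution square is positive everywhere. By Lemma \ref{L:series}, it follows that $p_t(z,y)\ge c_nr^{-d}$ for $|z-y|\le C_nr$ and $t$ small. The Chapman--Kolmogorov equation holds at every $y$ by continuity, and gives
\[
p_{(1+n\epsilon)t}(x,y)\ge c_n\,t^{n-d/\mu}\,V_n(t^{1/\mu}).
\]
Thus $\kappa+d/\mu\le n+\lambda_n/\mu$ for every $n$.

\subsection{Upper bound for the density}
Let $R=t^{(1-\delta)/\mu}$ as before, and for $s\le t$ write
\[
\Phi_s(z,z')=\Phi_s^0(z,z')+\int_{|\zeta|>R}h(z,\zeta)Z_s(\varphi_\zeta(z),z')\dd\zeta .
\]
The kernel $\Phi^0_s$ vanishes for $|z-z'|>CR$, and $\|\Phi_s^0\|_s\le Cs^{\delta-1}$. For fixed $\zeta$, the kernel $Z_s(\varphi_\zeta(z),z')$ vanishes for $|z'-\varphi_\zeta(z)|>2R$, and its norm $\|\cdot\|_s$ is bounded by (C4).

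Insert this decomposition in $p_t^{n,0}$, for $n\le n_0$, and consider a term with $m$ jump factors. For fixed marks, the composed kernel vanishes at $(x,y)$ unless $|y_m(\zeta)-y|\le C_1R$, where $C_1$ depends on $n_0$. Estimating it as in \eqref{supb}, we find
\begin{equation}\label{upper}
p_t(x,y)\le Ct^{-d/\mu}\Big(t^{n_0\delta}+\sum_{m\le n_0}t^mW_m\Big),
\end{equation}
where $W_m$ is the $\bar h^{\otimes m}$-mass of the chains with all $|\zeta_i|>R$ and $|y_m(\zeta)-y|\le C_1R$.

Put $\rho_k=D^kR$, with $D$ a large constant. For each such chain, one of the intervals $(\rho_k,\rho_{k+1}]$, $0\le k\le m$, contains no $|\zeta_i|$. Delete the marks with $|\zeta_i|\le\rho_k$. This moves the endpoint by at most $C_2\rho_k$, with $C_2$ independent of $D$. If $D\ge C_1+C_2$, the remaining chain, of length $l$ say, is counted by $V_l(\rho_{k+1})$. Each deleted mark integrates to at most $CR^{-\mu}\le C/t$. Since $t\le R^\mu$, for every $\nu'<\nu$ we get
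\[
t^mW_m\le C\sum_{l\le m}\sum_{k\le m}R^{\mu l}V_l(\rho_{k+1})=O(R^{\mu\nu'})=O(t^{(1-\delta)\nu'}).
\]
By \eqref{upper}, $\kappa+d/\mu\ge\min(n_0\delta,(1-\delta)\nu')$. The density does not depend on $\delta$. Let $n_0\to\infty$, then $\delta\to0$ and $\nu'\to\nu$. \qed

\begin{thebibliography}{99}

\bibitem{Ang} C. Anghel, Heat kernel asymptotics for real powers of Laplacians, arXiv:2203.14142.

\bibitem{Ati} M. F. Atiyah, Resolution of singularities and division of distributions, \emph{Comm. Pure Appl. Math.} 23 (1970), 145--150.

\bibitem{BP} R. F. Bass and E. Perkins, A new technique for proving uniqueness for martingale problems, \emph{Ast\'erisque} 327 (2009), 47--53.

\bibitem{CCRS} R. Cluckers, G. Comte, J.-P. Rolin and T. Servi, Mellin transforms of power-constructible functions, arXiv:2304.04538.

\bibitem{CM} R. Cluckers and D. J. Miller, Lebesgue classes and preparation of real constructible functions, \emph{J. Funct. Anal.} 264 (2013), 1612--1642; arXiv:1209.3439.

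\bibitem{DM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FGH12} J. E. Figueroa-L\'opez, R. Gong and C. Houdr\'e, Small-time expansions of the distributions, densities, and option prices of stochastic volatility models with L\'evy jumps, \emph{Stochastic Process. Appl.} 122 (2012), 1808--1839.

\bibitem{FGH17} J. E. Figueroa-L\'opez, R. Gong and C. Houdr\'e, Third-order short-time expansions for close-to-the-money option prices under the CGMY model, \emph{Appl. Math. Finance} 24 (2017).

\bibitem{FH} J. E. Figueroa-L\'opez and C. Houdr\'e, Small-time expansions for the transition distributions of L\'evy processes, \emph{Stochastic Process. Appl.} 119 (2009), 3862--3889.

\bibitem{FL} J. E. Figueroa-L\'opez and Y. Luo, Small-time expansions for state-dependent local jump-diffusion models with infinite jump activity, arXiv:1505.04459.

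\bibitem{FLO} J. E. Figueroa-L\'opez, Y. Luo and C. Ouyang, Small-time expansions for local jump-diffusion models with infinite jump activity, \emph{Bernoulli} 20 (2014), 1165--1209.

\bibitem{FO} J. E. Figueroa-L\'opez and S. \'Olafsson, Short-term asymptotics for the implied volatility skew under a stochastic volatility model with L\'evy jumps, arXiv:1502.02595.

\bibitem{HH} A. Hoffmeyer and C. Houdr\'e, Higher-order ATM asymptotics for the CGMY model via the characteristic function, arXiv:2604.13798.

\bibitem{Ish94} Y. Ishikawa, Asymptotic behavior of the transition density for jump type processes in small time, \emph{Tohoku Math. J.} 46 (1994), 443--456.

\bibitem{Ish01} Y. Ishikawa, Density estimate in small time for jump processes with singular L\'evy measures, \emph{Tohoku Math. J.} 53 (2001), 183--202.

\bibitem{Jea} P. Jeanquartier, D\'eveloppement asymptotique de la distribution de Dirac attach\'ee \`a une fonction analytique, \emph{C. R. Acad. Sci. Paris} 271 (1970).

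\bibitem{KR} T. Kaiser and J. Ruppert, Asymptotics of parameterized exponential integrals given by Brownian motion on globally subanalytic sets, arXiv:1710.07085.

\bibitem{KK} V. Knopova and A. Kulik, Parametrix construction of the transition probability density of the solution to an SDE driven by $\alpha$-stable noise, arXiv:1412.8732.

\bibitem{KKS} V. Knopova, A. Kulik and R. L. Schilling, Construction and heat kernel estimates of general stable-like Markov processes, \emph{Dissertationes Math.} 569 (2021).

\bibitem{KRS} T. Kulczycki, M. Ryznar and P. Sztonyk, Strong Feller property for SDEs driven by multiplicative cylindrical stable noise, arXiv:1811.05960.

\bibitem{Kur} T. G. Kurtz, Equivalence of stochastic equations and martingale problems, in \emph{Stochastic Analysis 2010}, Springer, 2011, 113--130.

\bibitem{Lea} R. L\'eandre, Densit\'e en temps petit d'un processus de sauts, in \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247, Springer, 1987, 81--99.

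\bibitem{Mar} P. Marchal, Small time expansions for transition probabilities of some L\'evy processes, \emph{Electron. Commun. Probab.} 14 (2009), 132--142.

\bibitem{Pic1} J. Picard, Density in small time at accessible points for jump processes, \emph{Stochastic Process. Appl.} 67 (1997), 251--279.

\bibitem{Pic2} J. Picard, Density in small time for L\'evy processes, \emph{ESAIM Probab. Statist.} 1 (1997), 357--389.

\bibitem{Str} D. W. Stroock, Diffusion processes associated with L\'evy generators, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 209--244.

\bibitem{Yu} J. Yu, Closed-form likelihood approximation and estimation of jump-diffusions with an application to the realignment risk of the Chinese Yuan, \emph{J. Econometrics} 141 (2007), 1245--1280.

\end{thebibliography}

\end{document}
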